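\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15cm,23cm}]{geometry}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ent}{\mathsf{S}}
\newcommand{\REnt}{\mathsf{R}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of maximal scarring on quantum star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Berkolaiko and
Winn that star graphs with a Fourier transform or equi-transmitting
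central scattering matrix have maximally scarred eigenfunctions. One
argument covers both kinds of matrix and every bond, and no eigenvalue
of any matrix has to be calculated. The scars are limits of
non-degenerate eigenstates and exist whenever the bond lengths are
incommensurate.

The argument also shows that the largest mass permitted on a single
bond is attained exactly in the limit.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much of a quantum eigenstate can remain on an unstable periodic
orbit at high energy? The question goes back to Heller's discovery of
scars \cite{hel}, and in several chaotic models the answer involves
the number one half. Quantum cat maps have eigenstates that place half
of their mass on a periodic orbit \cite{fnd}, and no more is possible
\cite{fn}. On compact hyperbolic surfaces the entropy bound of
\cite{an} imposes the same ceiling.

On quantum graphs with Kirchhoff conditions scars can carry all of the
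mass \cite{sk,bkw}. Their minimal supports were determined by Colin de
Verdi\`ere \cite{cdv}, and further limits on Kirchhoff star graphs have
recently been constructed in \cite{nie}. The picture is different if
back-scattering is suppressed, as it is by the equi-transmitting
matrices of \cite{hsw}. Kameni and Schubert \cite{ks} showed that every
eigenvector of an equi-transmitting star graph with $B$ bonds has
entropy at least about $\frac12\log B$. Berkolaiko and Winn \cite{bw}
proved that this is sharp, and likewise for the Fourier transform
matrix, by finding limits of eigenvectors that are half-localised on
one bond. Their theorem is the subject of this article.

The proof in \cite{bw}, which is the only one we know of, treats the
two matrices in turn. It perturbs the phase on one bond, solves an
eigenvalue problem in an invariant plane, checks that the new
eigenvalues are separated from the rest of the spectrum, and appeals to
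a convergence theorem from \cite{cdv}. We work in the opposite order.
We write down the scarred vector first, and unitarity then supplies the
phase that makes it a standing wave. Its simplicity, the main obstacle
in \cite{bw}, comes down to the fact that the preimage of a line under
an invertible matrix is a line. The convergence statement is proved
directly, so that the construction relies only on the classical
theorems of Kronecker and Hurwitz.

The shape of the scars, a basis vector plus a multiple of its scattered
image, is taken from \cite{bw}, as is the idea of changing phases to
move a scar to another bond. Other debts are recorded where they
arise. The results are stated in section \ref{sec:graphs} and proved in
section \ref{sec:proofs}. Section \ref{sec:interpretation} identifies
the explicit eigenvectors of \cite{bw} among ours.

\section{Quantum star graphs}
\label{sec:graphs}

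We use the scattering model of \cite{bw}; for background see \cite{bk}.
A star graph has $B\geq2$ bonds, with positive lengths collected in the
matrix $L=\diag\{L_1,\ldots,L_B\}$. The lengths are
\emph{incommensurate} if they are linearly independent over $\Q$. Waves
are reflected at the leaves and are scattered at the centre by a
unitary $B\times B$ matrix $\Sigma$. A number $k>0$ is an
\emph{eigenvalue}, with \emph{eigenvector}
$\vec a\in\C^{2B}\setminus\{0\}$, if
\begin{equation}
  \label{eq:full}
  \begin{pmatrix} 0 & \rme^{\rmi kL}\Sigma\\ \rme^{\rmi kL} & 0\end{pmatrix}
  \vec a=\vec a,
\end{equation}
and it is \emph{simple} if $\vec a$ is unique up to a scalar. Reading
off the two block rows, \eqref{eq:full} says that
\begin{equation}
  \label{eq:reduced}
  \vec a=\begin{pmatrix}\rme^{-\rmi kL}\vec y\\ \vec y\end{pmatrix}
  \qquad\text{with}\qquad \rme^{2\rmi kL}\Sigma\vec y=\vec y.
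\end{equation}
We call $\vec y\in\C^B$ the \emph{profile} of $\vec a$. The \emph{mass}
on bond $m$ is
$(|a_m|^2+|a_{m+B}|^2)/\|\vec a\|^2=|y_m|^2/\|\vec y\|^2$.

We assume that $\Sigma$ is of one of two kinds. It is \emph{Hadamard}
if all its entries have the same modulus, the main example being the
Fourier transform matrix $\F$, with entries
$B^{-1/2}\rme^{2\pi\rmi(m-1)(n-1)/B}$. It is \emph{equi-transmitting}
if its diagonal vanishes and the other entries have the same modulus.
Write $d$ for the modulus of the diagonal entries and $c$ for that of
the others. Then $d=c=B^{-1/2}$ in the first case, and $d=0$,
$c=(B-1)^{-1/2}$ in the second. In both,
\begin{equation}
  \label{eq:cd}
  (B-1)c^2=1-d^2.
\end{equation}

Localisation is measured by the Shannon and R\'enyi entropies. With
$\mu_b=|a_b|^2/\|\vec a\|^2$ and $\rho>-1$, $\rho\neq0$, these are
\begin{equation}
  \Ent(\vec a)=-\sum_{b=1}^{2B}\mu_b\log\mu_b,\qquad
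  \REnt_\rho(\vec a)=-\frac1\rho\log\sum_{b=1}^{2B}\mu_b^{1+\rho}.
\end{equation}
The limiting cases are $\REnt_0=\Ent$ and
$\REnt_\infty(\vec a)=-\log\max_b\mu_b$. For $0<\sigma\leq1$ the
definitions give
\begin{equation}
  \label{eq:norms}
  \REnt_{\sigma/(1-\sigma)}(\vec a)+\REnt_{-\sigma/(1+\sigma)}(\vec a)
  =\frac2\sigma\log\frac{\|\vec a\|_p}{\|\vec a\|_q},
  \qquad p=\frac2{1+\sigma},\quad q=\frac2{1-\sigma}.
\end{equation}

The standard against which a scar is judged is the following bound
\cite[theorem 2.2]{bw}; see also \cite{ks}.

\begin{theorem}
  \label{thm:bounds}
For any bond lengths, every eigenvector $\vec a$ satisfies, for
$0\leq\sigma\leq1$,
\begin{equation}
  \label{eq:bounds}
  \Ent(\vec a)\geq\log\frac2c
  \qquad\text{and}\qquad
  \REnt_{\sigma/(1-\sigma)}(\vec a)+\REnt_{-\sigma/(1+\sigma)}(\vec a)
  \geq2\log\frac2c.
\end{equation}
\end{theorem}

The main theorem says that the first bound is met to leading order in
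$B$, and the second, at $\sigma=1$, up to a vanishing error.

\begin{theorem}
  \label{thm:main}
Let $\Sigma$ be Hadamard or equi-transmitting, let the bond lengths be
incommensurate, and choose a bond $j$. There are simple eigenvalues
$k_n\to\infty$ whose normalised eigenvectors converge to a vector
$\vec a$ with mass $\frac12$ on bond $j$ and mass $\frac1{2(B-1)}$ on
each other bond. Its entropies are
\begin{align}
  \Ent(\vec a)&=\tfrac12\log(B-1)+2\log2, \label{eq:shannon}\\
  \REnt_\infty(\vec a)+\REnt_{-1/2}(\vec a)
  &=\log(B-1)+2\log2+2\log\bigl(1+(B-1)^{-1/2}\bigr). \label{eq:renyi}
\end{align}
\end{theorem}

The last term in \eqref{eq:renyi} is $\mathrm O(B^{-1/2})$, and
$\log(B-1)=\log B+\mathrm O(B^{-1})$. Thus theorem \ref{thm:main}
contains both the Fourier and the equi-transmitting theorems of
\cite[theorems 2.3 and 2.4]{bw}.

\section{Construction of maximal scars}
\label{sec:proofs}

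\subsection{Outline of the argument}

Let $\vec e_j$ be the $j$th standard basis vector of $\C^B$. The scars
will have the profiles
\begin{equation}
  \label{eq:scar}
  \vec y=\vec e_j+w\Sigma^*\vec e_j,\qquad |w|=1,
\end{equation}
in which the first term lives on one bond and the second is spread over
the graph. By lemma \ref{lem:limit} below, it is enough to find phases
to put in place of $\rme^{2\rmi kL}$ for which $\vec y$ is the only
solution of \eqref{eq:reduced}, up to a scalar. By lemma
\ref{lem:phase}, the phase on bond $j$ never has to be found. The
identity $(I-T)(I+T)=I-T^2$ will deal with the other bonds.

We call $\vec y\neq0$ a \emph{limit profile} if there are simple
eigenvalues $k_n\to\infty$ with profiles $\vec y_n\to\vec y$. By a
diagonal argument, any non-zero limit of limit profiles is again one.
Given a limit profile, we may pass to a subsequence along which
$\rme^{\rmi k_nL}$ converges. By \eqref{eq:reduced} the normalised
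eigenvectors then converge to a vector $\vec a$ with
\begin{equation}
  \label{eq:moduli}
  |a_m|=|a_{m+B}|=\frac{|y_m|}{\sqrt2\,\|\vec y\|},\qquad m=1,\ldots,B.
\end{equation}

\subsection{Two spectral lemmas}

We need two textbook results. \emph{Kronecker's theorem}
\cite[theorem 444]{hw} states that, for incommensurate lengths, every
diagonal unitary matrix is a limit of $\rme^{\rmi t_nL}$ for some real
$t_n\to\infty$. \emph{Hurwitz's theorem} \cite[VII.2.5]{con} states
that if entire functions $f_n$ converge locally uniformly to
$f\not\equiv0$, then each zero of $f$ is a limit of zeros of the $f_n$.

Our first lemma is a version of \cite[theorem 2.1(2)]{cdv}, which rests
on the torus picture of the spectrum due to Barra and Gaspard
\cite{bg}. In place of the transversality argument given in \cite{cdv}
we use Hurwitz's theorem, as is customary for zeros of almost periodic
functions.

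\begin{lemma}
  \label{lem:limit}
Let the bond lengths be incommensurate, and let $\Delta$ be a diagonal
unitary matrix such that the fixed vectors of $\Delta^2\Sigma$ form a
line $\C\vec y$. Then $\vec y$ is a limit profile, along eigenvalues
with $\rme^{\rmi k_nL}\to\Delta$.
\end{lemma}

\begin{proof}
Choose $t_n\to\infty$ with $\rme^{\rmi t_nL}\to\Delta$. Then, locally
uniformly in $s\in\C$,
\begin{equation}
  f_n(s)=\det\bigl(I-\rme^{2\rmi(s+t_n)L}\Sigma\bigr)
  \;\longrightarrow\;
  f(s)=\det\bigl(I-\rme^{2\rmi sL}\Delta^2\Sigma\bigr).
\end{equation}
If $s$ is not real, $\rme^{2\rmi sL}$ strictly shortens or strictly
lengthens every non-zero vector, so $f_n$ and $f$ have only real zeros.
As $f(0)=0$, Hurwitz's theorem gives real zeros $s_n\to0$ of $f_n$.
The numbers $k_n=t_n+s_n$ are eigenvalues, and
$\rme^{\rmi k_nL}\to\Delta$.

The singular matrices $I-\rme^{2\rmi k_nL}\Sigma$ converge to a matrix
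of rank $B-1$, so for large $n$ they have rank $B-1$ too, and $k_n$ is
simple. Take profiles $\vec y_n$ of norm $\|\vec y\|$. A subsequence
converges to a fixed vector of $\Delta^2\Sigma$, which is $\vec y$ up
to a phase. Absorb this phase into $\vec y_n$.
\end{proof}

The second lemma is a form of the standard description of the
eigenvectors of a rank-one perturbation by a resolvent (compare
\cite[remark 4.1]{bw}). The point is to prescribe the eigenvalue and
leave the perturbation unknown.

\begin{lemma}
  \label{lem:phase}
Let $T$ be unitary with $I-T$ invertible, and let $\vec y\neq0$ satisfy
$(I-T)\vec y\in\C\vec e_j$. Then there is a diagonal unitary matrix $P$
such that the fixed vectors of $PT$ form the line $\C\vec y$.
\end{lemma}

\begin{proof}
The vectors $\vec y$ and $T\vec y$ have the same norm and agree outside
the $j$th entry, so their $j$th entries have the same modulus. Hence
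$PT\vec y=\vec y$ for a diagonal unitary $P$ that agrees with $I$
outside the $j$th entry. If $PT\vec v=\vec v$, then $\vec v$ and
$T\vec v$ also agree outside the $j$th entry, so $\vec v$ lies on the
line $(I-T)^{-1}\C\vec e_j=\C\vec y$.
\end{proof}

\subsection{Eigenvectors half-localised on one bond}

\begin{proposition}
  \label{prop:scar}
For incommensurate bond lengths, every vector \eqref{eq:scar} is a
limit profile.
\end{proposition}

\begin{proof}
The vector $\vec y$ is non-zero because $c>0$. Since
$|\Sigma_{mj}|=|\Sigma_{jm}|$ for all $m$, there is a diagonal unitary
$\Lambda$ with $\Lambda\Sigma\vec e_j=\Sigma^*\vec e_j$. Put
$T=w\Lambda\Sigma$. Then $T\vec e_j=w\Sigma^*\vec e_j$ and
$T^2\vec e_j=w^2\Lambda\vec e_j$, so
\begin{equation}
  (I-T)\vec y=(I-T)(I+T)\vec e_j=(I-w^2\Lambda)\vec e_j\in\C\vec e_j.
\end{equation}
For all but finitely many $w$ the matrix $I-w\Lambda\Sigma$ is
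invertible, and we apply lemma \ref{lem:phase} and then lemma
\ref{lem:limit}, with $\Delta^2=wP\Lambda$. The remaining values of $w$
follow by taking limits.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
In \eqref{eq:scar} we have $|y_m|=c$ for $m\neq j$, so by \eqref{eq:cd}
these entries contribute $1-d^2$ to $\|\vec y\|^2$. As $w$ varies,
$|y_j|=|1+w\overline{\Sigma_{jj}}|$ takes every value in $[1-d,1+d]$.
Choose $w$ so that $|y_j|=\sqrt{1-d^2}$. By proposition
\ref{prop:scar} and \eqref{eq:moduli} we obtain a limit $\vec a$ with
two entries of modulus $\frac12$, on bond $j$, and $2(B-1)$ entries of
modulus $\frac12(B-1)^{-1/2}$. Therefore
\begin{equation}
  \Ent(\vec a)=\tfrac12\log4+\tfrac12\log\bigl(4(B-1)\bigr),\qquad
  \frac{\|\vec a\|_1}{\|\vec a\|_\infty}=2\bigl(1+\sqrt{B-1}\bigr).
\end{equation}
The first formula is \eqref{eq:shannon}, and the second gives
\eqref{eq:renyi} by \eqref{eq:norms} with $\sigma=1$.
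\end{proof}

\subsection{The entropy bounds and their sharpness}

The lower bounds use only one consequence of \eqref{eq:reduced}, namely
that
\begin{equation}
  \label{eq:same}
  |(\Sigma\vec y)_m|=|y_m|,\qquad m=1,\ldots,B.
\end{equation}
For completeness we include the proof of theorem \ref{thm:bounds},
which is the interpolation argument of Maassen and Uffink \cite{mu}.

\begin{proof}[Proof of theorem \ref{thm:bounds}]
Let $0<\sigma\leq1$, with $p$ and $q$ as in \eqref{eq:norms}. The
Riesz--Thorin theorem gives
$\|\Sigma\|_{p\to q}\leq
\|\Sigma\|_{2\to2}^{1-\sigma}\|\Sigma\|_{1\to\infty}^{\sigma}=c^\sigma$,
so $\|\vec y\|_q\leq c^\sigma\|\vec y\|_p$ by \eqref{eq:same}. Each
$|y_m|$ occurs twice among the moduli of the entries of $\vec a$, and
$1/p-1/q=\sigma$. Hence
$\|\vec a\|_p/\|\vec a\|_q\geq(2/c)^\sigma$, which is the R\'enyi
bound. Letting $\sigma\to0$ gives the Shannon bound.
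\end{proof}

This completes the proof of the theorems of \cite{bw}. Since $w$ is
arbitrary in proposition \ref{prop:scar}, we can add that the scarring
is maximal in an exact sense. The first inequality below is a case of
the Landau--Pollak inequality \cite{lp,mu}. For Hadamard matrices the
second is the $\ell^1$--$\ell^\infty$ uncertainty principle discussed
in \cite{ww}.

\begin{proposition}
  \label{prop:sharp}
Every eigenvector $\vec a$ has mass at most $\frac12(1+d)$ on each
bond, and
\begin{equation}
  \label{eq:sharp}
  \REnt_\infty(\vec a)+\REnt_{-1/2}(\vec a)
  \geq2\log2+2\log\Bigl(1+\frac{1-d}c\Bigr).
\end{equation}
For incommensurate bond lengths, some limit of eigenvectors attains
both bounds.
\end{proposition}

\begin{proof}
By \eqref{eq:same} and the triangle inequality,
\begin{equation}
  \label{eq:triangle}
  (1-d)|y_m|\leq c\sum_{n\neq m}|y_n|.
\end{equation}
Taking $|y_m|$ maximal gives
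$\|\vec y\|_1/\|\vec y\|_\infty\geq1+(1-d)/c$, and so \eqref{eq:sharp}.
For any $m$, the Cauchy--Schwarz inequality and \eqref{eq:cd} turn
\eqref{eq:triangle} into
$(1-d)^2|y_m|^2\leq(1-d^2)(\|\vec y\|^2-|y_m|^2)$, which is the bound
on the mass. If $w$ in \eqref{eq:scar} is chosen so that $|y_j|=1+d$,
every step is an equality for $m=j$.
\end{proof}

For Hadamard matrices the right-hand side of \eqref{eq:sharp} is
$\log B+2\log2$, so the case $\sigma=1$ of \eqref{eq:bounds} is
attained with no error term. For equi-transmitting matrices it equals
\eqref{eq:renyi}, so the last term there cannot be removed.

\section{Interpretation and earlier examples}
\label{sec:interpretation}

Lemma \ref{lem:phase} can be read in terms of open graphs \cite{kos}.
Cut bond $j$ and send a wave in through the cut. The stationary
response is $(I-T)^{-1}\vec e_j$. Conservation of flux forces the wave
to return with only its phase changed, and $P$ closes the bond again so
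as to cancel that change. If $T^2\vec e_j$ is a multiple of $\vec e_j$,
the wave refocuses on bond $j$ after two scatterings. The response then
has just the two terms in \eqref{eq:scar}, and this is the origin of
the factor one half.

The explicit limits in \cite[propositions 3.3 and 5.1]{bw} arise for
$j=1$ and $\Lambda=I$. They are the normalisations of the vectors
$(\Delta^{-1}\vec y,\vec y)$ given by lemma \ref{lem:limit}, with
$\bar w$ equal to the perturbed eigenvalue calculated there. The
quadratic equation for that eigenvalue expresses $w$ in terms of $P$,
a relation that we never need.

Finally, the two lemmas hold for any unitary $\Sigma$. For
incommensurate lengths they show that $(I-w\Sigma)^{-1}\vec e_j$ is a
limit profile whenever $|w|=1$ and the inverse exists. Since $\F^4=I$,
for the Fourier transform matrix and $w^4\neq1$ this vector is
proportional to
\begin{equation}
  (I+w\F)(\vec e_j+w^2\F^2\vec e_j).
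\end{equation}
Here $\F^2\vec e_j=\vec e_{B+2-j}$, with the index taken modulo $B$.
When $B+2-j$ differs from $j$, these are the states enhanced on two
bonds that are calculated in \cite[section 4 and appendix C]{bw}.

\end{document}
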